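\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate}
\usepackage[round]{natbib}
\usepackage[margin=2.4cm]{geometry}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}[assumption]{Example}
\newtheorem{remark}[assumption]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[assumption]{Theorem}
\newtheorem{lemma}[assumption]{Lemma}
\newtheorem{proposition}[assumption]{Proposition}
\newtheorem{corollary}[assumption]{Corollary}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Eb{\mathbb{E}}
\newcommand\Gb{\mathbb{G}}
\newcommand\Prob{\mathbb{P}}
\newcommand\ind{\mathds{1}}
\newcommand\eps{\varepsilon}
\newcommand\weak{\rightsquigarrow}
\newcommand\Deli{\Delta_i^n}
\newcommand{\ip}[1]{\lfloor #1\rfloor}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{On weak convergence of the truncated sequential empirical\\
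L\'evy distribution function: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the functional central limit theorem behind the change point
procedures of Hoffmann and Dette for jumps of arbitrary size, and of its multiplier bootstrap
version. One pathwise inequality compares the estimator with a compensated Poisson integral,
whose tightness follows from Doob's inequality. Applied conditionally on the data, the same
tightness argument yields the bootstrap. No entropy bounds or chaining are used. Our conditions
are implied by each of the two sets of assumptions in the original work, and the multipliers
need only two moments.
\end{abstract}

\section{Introduction}

It\=o semimartingales are a standard model for prices and other quantities which evolve in
continuous time, and their statistical analysis from discrete data is well developed (see
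\citealp{JP12}). A natural question is whether the jump behaviour of such a process stays the
same over the observation period. For jumps above a fixed size, abrupt changes were studied by
\cite{BHVD17} and gradual ones by \cite{HVD18}. \cite{HD19} removed the restriction on the size.
The present paper is concerned with the limit theorem on which their procedures rest.

At stage $n$ the data are $X_{i\Delta_n}$, $i=0,\dots,n$, the time horizon is $T_n=n\Delta_n$, and
\begin{equation}\label{model}
X_t=X_0+\int_0^t b_s\,ds+\int_0^t\sigma_s\,dW_s
+\int_0^t\!\int_{|z|\le1}z\,(\mu-\bar\mu)(ds,dz)+\int_0^t\!\int_{|z|>1}z\,\mu(ds,dz).
\end{equation}
The process $W$ is a Brownian motion, and the jump measure $\mu$ is Poisson with intensity
$\bar\mu(ds,dz)=g^{(n)}(s/T_n,dz)\,ds$ for a transition kernel $g^{(n)}$ from $[0,1]$ into $\R$.
All objects in \eqref{model} may depend on $n$. The coefficients $b$ and $\sigma$ may be random
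and need not be independent of $\mu$. For a weight function $\rho$ and a threshold $v_n>0$ put
$\rho_n(x)=\rho(x)\ind_{\{|x|>v_n\}}$ and $\Deli X=X_{i\Delta_n}-X_{(i-1)\Delta_n}$. The L\'evy
distribution function of a kernel $g$ and its truncated empirical version are
\[
N_\rho(g;\theta,t)=\int_0^\theta\!\int_{(-\infty,t]}\rho(z)\,g(y,dz)\,dy,\qquad
N_\rho^{(n)}(\theta,t)=\frac1{T_n}\sum_{i=1}^{\ip{n\theta}}\rho_n(\Deli X)\ind_{\{\Deli X\le t\}},
\]
where $(\theta,t)\in S:=[0,1]\times\R$. The main theorem of \cite{HD19} states that
\[
G_\rho^{(n)}=\sqrt{T_n}\,\big(N_\rho^{(n)}-N_\rho(g^{(n)};\cdot)\big)
\]
converges weakly in $\ell^\infty(S)$ to a Gaussian process, and a companion theorem gives the
same limit for a multiplier bootstrap. These are their Theorems 6.3 and 6.4; we follow the
numbering of the arXiv version. For $\theta=1$ and time-homogeneous jumps, earlier results are
due to \cite{NRST16}, who treat L\'evy processes, and to \cite{HV17}, who introduced the truncated
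estimator by adapting the thresholding of \cite{Man09}.

To our knowledge the only existing proof is the original one, which extends the argument of
\cite{HV17}. It splits $\rho$ at an auxiliary level into a small-jump and a large-jump part. For
each part it passes to the increments of a pure jump process, bounds the resulting bias and checks
the hypotheses of a limit theorem for manageable triangular arrays. The indicators are handled by
showing that no two jump sizes are too close, and the auxiliary level is removed by chaining. For
the bootstrap the approximation is carried out a second time, with exponential inequalities.
Altogether this takes five appendices and about thirty auxiliary results.

We prove both theorems from two lemmas. One of them compares each summand of $N_\rho^{(n)}$
directly with the sum of $\rho(z)\ind_{\{z\le t\}}$ over \emph{all} jumps $z$ in the same
observation interval. This sum has exactly the required mean, so there is no bias to estimate and
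no need to split $\rho$. Moreover, the resulting Poisson integral has independent increments in
\emph{both} $\theta$ and $t$. The other lemma derives weak convergence of such processes from
Doob's inequality, and we use it three times. It gives the limit of the Poisson integral. It
controls the error caused by the indicators, which is bounded by an increment of a second Poisson
integral. Finally, it applies to the bootstrap process as it stands, because given the data this
process has independent increments in both variables too.

The ingredients are classical, and our contribution is the reduction to them. The iterated use of
Doob's inequality goes back to \cite{Wic69} and \cite{Cai70}, and Lemma \ref{lem:clt} is a variant
of Wichura's invariance principle. Functional limit theorems for estimators of the L\'evy measure
based on continuous observation were obtained by \cite{Nis08}, and \cite{Shi06} compares
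discretely and continuously observed estimators in the case of finite activity. The event on which
every interval contains at most one large jump, and the mean value estimate on it, are adapted from
\cite{HV17} and \cite{HD19}; the latter attribute the underlying decomposition to the proof of
Theorem 13.1.1 in \cite{JP12}. Our treatment of measurability for the bootstrap follows the proof
of Theorem 2.9.6 in \cite{VW96}. Both lemmas are proved in full.

Section \ref{sec:ass} lists the assumptions and Section \ref{sec:res} states the limit theorems,
with their consequences for change point statistics. Section \ref{sec:proofs} contains the proofs,
beginning with the verification that our assumptions cover the original ones.

\section{The basic assumptions}\label{sec:ass}

We write $\|\cdot\|$ for the supremum norm. The letter $K$ stands for a finite constant whose value
may vary, but which never depends on $n$, $i$, $\theta$ or $t$.

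\begin{assumption}\label{ass}
There are $r\in(0,2]$, $p>1$ and transition kernels $g_0\le g$ from $[0,1]$ into $\R$ with the
following properties.
\begin{enumerate}[(a)]
\item \textit{The jump characteristic and the weight function.}
\begin{enumerate}[(1)]
\item For some $\eps_n\to0$ we have $|g^{(n)}(y,B)-g_0(y,B)|\le\eps_n\,g(y,B)$ whenever
$g(y,B)<\infty$.
\item $\esssup_{y\in[0,1]}\int\big((1\wedge|z|^r)+|z|^{p-1}\big)\,g(y,dz)<\infty$.
\item $\rho$ is bounded and continuously differentiable, $\rho(0)=0$ and
$|\rho'(z)|\le K|z|^{p-1}$ on $\R$.
\item $\displaystyle\kappa_n:=\sup_{t\in\R}\int_0^1\!\int_{(t-v_n,t+v_n]}|\rho(z)|\,g(y,dz)\,dy
=o(T_n^{-1/2})$.
\end{enumerate}
\item \textit{The threshold and the observation scheme.}
\[
T_n\to\infty,\qquad T_nv_n^2\to0,\qquad n\Delta_n^2v_n^{-2r}\to0 .
\]
\item \textit{The drift and the volatility.} For some $m_b\ge1$ and $m_\sigma\ge2$,
\[
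\sup_{n,s}\big(\Eb|b_s|^{m_b}+\Eb|\sigma_s|^{m_\sigma}\big)<\infty,\qquad
n(\Delta_n/v_n)^{m_b}+n\big(\sqrt{\Delta_n}/v_n\big)^{m_\sigma}\to0 .
\]
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem}
The following consequences are used throughout. We have $v_n\to0$, $\Delta_n=o(v_n)$,
$g^{(n)}\le Kg$ and $|\rho(z)|\le K(1\wedge|z|^p)\le K|z|^{p-1}$. Since $\rho$ is bounded,
Assumption \ref{ass} also holds with $\rho^2$ in place of $\rho$. The measure
\[
V(dy,dz)=\rho^2(z)\,g_0(y,dz)\,dy
\]
on $S$ is finite. Its marginals have no atoms, because the first has a density and
$V([0,1]\times\{t\})\le K\kappa_n\to0$.
\end{remark}

\begin{example}[kernels with densities]\label{ex}
Let $0<\beta<2$ and $p>\beta+1$, and let $\rho$ satisfy (a)(3). Suppose that for almost every $y$
the measure $g(y,\cdot)$ has a density bounded by $K|z|^{-1-\beta}$ for $|z|\le1$ and by
$K|z|^{-2p}$ for $|z|>1$. Then (a)(2) holds for every $r\in(\beta,2]$. The product of $|\rho|$ and
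the density is bounded, so $\kappa_n\le Kv_n$, and (a)(4) follows from $T_nv_n^2\to0$.
\end{example}

\begin{example}[local alternatives]
\cite{HD19} consider kernels of the form
\begin{equation}\label{local}
g^{(n)}=g_0+T_n^{-1/2}g_1+\mathcal R_n,\qquad 0\le\mathcal R_n\le a_ng_2,\qquad a_n=o(T_n^{-1/2}).
\end{equation}
These satisfy (a)(1) with $g=g_0+g_1+g_2$ and $\eps_n=T_n^{-1/2}+a_n$.
\end{example}

\section{Weak convergence of the empirical process and its bootstrap}\label{sec:res}

Let $Q(\theta,t)=(0,\theta]\times(-\infty,t]$. We identify a finite signed measure $M$ on
$(0,1]\times\R$ with its distribution function $M(\theta,t)=M(Q(\theta,t))$, which is an element of
$\ell^\infty(S)$.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass} we have $G_\rho^{(n)}\weak\Gb_\rho$ in $\ell^\infty(S)$. The limit is a
tight centred Gaussian process with
\begin{equation}\label{cov}
\Eb\,\Gb_\rho(\theta_1,t_1)\Gb_\rho(\theta_2,t_2)=V(\theta_1\wedge\theta_2,\,t_1\wedge t_2).
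\end{equation}
Almost all of its paths are uniformly continuous for the semimetric
\[
d_\rho\big((\theta_1,t_1),(\theta_2,t_2)\big)
=V\big(Q(\theta_1,t_1)\,\triangle\,Q(\theta_2,t_2)\big)^{1/2}.
\]
\end{theorem}

For the bootstrap let $\xi_1,\xi_2,\dots$ be i.i.d.\ with mean zero and variance one. They are
defined on a second probability space, we work on the product of the two spaces, and $\Eb_\xi$
denotes integration over the multipliers alone. Set
\[
\hat G_\rho^{(n)}(\theta,t)=\frac1{\sqrt{T_n}}\sum_{i=1}^{\ip{n\theta}}
\xi_i\,\rho_n(\Deli X)\ind_{\{\Deli X\le t\}} .
\]
Let $\mathrm{BL}_1$ be the set of real functions on the space in question which are bounded by one
and $1$-Lipschitz. Conditional weak convergence in probability, $\hat Y_n\weak_\xi Y$, means that
\begin{equation}\label{cond}
\sup_{h\in\mathrm{BL}_1}\big|\Eb_\xi h(\hat Y_n)-\Eb h(Y)\big|\to0
\qquad\text{and}\qquad
\Eb_\xi h(\hat Y_n)^*-\Eb_\xi h(\hat Y_n)_*\to0\quad(h\in\mathrm{BL}_1)
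\end{equation}
in outer probability. The stars denote the least measurable majorant and the greatest measurable
minorant on the product space.

\begin{theorem}\label{thm:boot}
Under Assumption \ref{ass} we have $\hat G_\rho^{(n)}\weak_\xi\Gb_\rho$ in $\ell^\infty(S)$.
\end{theorem}

\begin{remark}
By Proposition \ref{prop:ass} below, these results contain Theorems 6.3 and 6.4 of \cite{HD19},
both under their Assumption 2.3 and under their more general Assumption 6.1, which does not require
densities. Their condition $\Eb|\xi_1|^m\le m!\,M^m$, $m\ge2$, on the multipliers is not needed.
\end{remark}

The statistics for abrupt and for gradual changes are built from the linear maps
\[
\Gamma_nx(\theta,t)=x(\theta,t)-\frac{\ip{n\theta}}n\,x(1,t),\qquad
\Lambda x(\zeta,\theta,t)=x(\zeta,t)-\frac\zeta\theta\,x(\theta,t),
\]
where $0\le\zeta\le\theta\le1$ and $0/0=1$. Put also $\Gamma x(\theta,t)=x(\theta,t)-\theta x(1,t)$.
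The next statement comprises Theorems 3.1, 3.7, 4.4 and 4.5 of \cite{HD19}. All limits refer to the
supremum norm.

\begin{corollary}\label{cor}
Suppose that \eqref{local} holds and that Assumption \ref{ass} is satisfied with $g=g_0+g_1+g_2$.
Then $\Gamma_n\hat G_\rho^{(n)}\weak_\xi\Gamma\Gb_\rho$,
$\Lambda\hat G_\rho^{(n)}\weak_\xi\Lambda\Gb_\rho$ and
\[
\sqrt{T_n}\,\Lambda\big(N_\rho^{(n)}-N_\rho(g_0;\cdot)\big)\weak
\Lambda\Gb_\rho+\Lambda N_\rho(g_1;\cdot).
\]
If $g_0(y,\cdot)$ is the same measure for almost all $y$, then also
$\sqrt{T_n}\,\Gamma_nN_\rho^{(n)}\weak\Gamma\Gb_\rho+\Gamma N_\rho(g_1;\cdot)$.
\end{corollary}

\section{Proofs}\label{sec:proofs}

From now on we write $T,\Delta,v$ for $T_n,\Delta_n,v_n$ and take $n$ sufficiently large.
Section \ref{sec:alt} only compares assumptions and is not used afterwards. The two lemmas are
stated in Section \ref{sec:steps}, applied in Section \ref{sec:thms} and proved in
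Section \ref{sec:aux}.

\subsection{Alternative assumptions}\label{sec:alt}

\begin{proposition}\label{prop:ass}
Each of Assumptions 2.3 and 6.1 in \cite{HD19} implies Assumption \ref{ass} with $g=g_0+g_1+g_2$.
\end{proposition}

\begin{proof}
Both assumptions provide \eqref{local}, (a)(3), $\Delta\to0$, $T\to\infty$, a threshold
$v=\gamma\Delta^w$ with $\gamma>0$ and $0<w<1/2$, and the moment bounds in (c) for
$m_b=\frac{1+2w}{1-w}$ and $m_\sigma=\frac{1+2w}{1/2-w}$. Thus $Tv^2$ and the two sequences in (c)
are constant multiples of $n\Delta^{1+2w}$. It remains to find $r$ such that (a)(2), (a)(4) and
\begin{equation}\label{rates}
n\Delta^{1+2w}\to0,\qquad n\Delta^{2-2rw}\to0
\end{equation}
hold.

Under their Assumption 2.3 we are in the situation of Example \ref{ex}, with $w=(1+5\tau)/4$ and
$n\Delta^{1+\tau}\to0$ for some $0<\tau<\frac15\wedge\frac{2-\beta}{2+5\beta}$. Both $1+2w$ and
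$2-2\beta w$ exceed $1+\tau$, so any $r$ slightly larger than $\beta$ will do.

Their Assumption 6.1 provides $\beta\in[0,2]$ with $p>\beta+1$ and positive constants
$\bar r,\bar v,q,\alpha_0,\delta,\epsilon$ such that:
\begin{enumerate}[(i)]
\item $\esssup_y\int\big((1\wedge|z|^{(\beta+\delta')\wedge2})+|z|^{p-1}\ind_{\{|z|\ge1\}}\big)
g(y,dz)<\infty$ for every $\delta'>0$;
\item for $B=\{\Delta^{\bar v}/2<|z|\le\alpha_0\}$, for $B=\{|z|>\alpha_0\}$ and for almost all
$(y_1,y_2)$,
\[
\int_B\int_B\ind_{\{|x-z|\le\Delta^{\bar r}\}}\,g(y_1,dx)\,g(y_2,dz)\le K\Delta^q;
\]
\item $n\Delta^{1+2w}$, $n\Delta^{2-2\beta w(1+\epsilon)}$, $T\Delta^{q/2}$ and
$T\Delta^{2\bar v(p-\beta-\delta)}$ tend to zero, while $T\Delta^{2(\bar r-w)}\to\infty$.
\end{enumerate}
Take $r=(\beta+\delta')\wedge2$ with $\delta'\in(0,\delta]$ so small that $r\le p-1$ and, in
addition, $r\le\beta(1+\epsilon)$ if $\beta>0$ and $2-2rw\ge1+2w$ if $\beta=0$. Then (a)(2) and
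\eqref{rates} hold. Let $\pi(dz)=\int_0^1g(y,dz)\,dy$. Integration of (ii) gives
$\pi(I\cap B)^2\le K\Delta^q$ for every interval $I$ of length $\Delta^{\bar r}$, and
$K(1+\Delta^{w-\bar r})$ such intervals cover $(t-v,t+v]$. Furthermore,
$\int_{|z|\le\Delta^{\bar v}}|\rho|\,d\pi\le K\Delta^{\bar v(p-r)}$. Hence, by (iii),
\[
\sqrt T\kappa_n\le K\sqrt T\Delta^{\bar v(p-\beta-\delta)}
+KT\Delta^{q/2}\Big(T^{-1/2}+\big(T\Delta^{2(\bar r-w)}\big)^{-1/2}\Big)\to0.\qedhere
\]
\end{proof}

\subsection{Main steps in the proof}\label{sec:steps}

Apart from the inequalities of Doob and Burkholder--Davis--Gundy, Lindeberg's theorem and the basic
rules for weak convergence, we rely on three textbook facts.
\begin{enumerate}
\item[(F1)] Maps $Y_n$ into $\ell^\infty(S)$ converge weakly to a tight limit if their
finite-dimensional distributions converge and, for all $\eps,\eta>0$, there is a finite partition
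$(S_j)$ of $S$ with
$\limsup_n\Prob^*(\max_j\sup_{s,s'\in S_j}|Y_n(s)-Y_n(s')|>\eps)<\eta$
\citep[Theorems 1.5.4 and 1.5.6]{VW96}.
\item[(F2)] Almost all paths of a tight centred Gaussian element $Y$ of $\ell^\infty(S)$ are
uniformly continuous for the semimetric $(\Eb|Y(s)-Y(s')|^2)^{1/2}$ \citep[Example 1.5.10]{VW96}.
\item[(F3)] If $\mu'$ is a Poisson random measure with intensity $\nu'$ and $f\in L^2(\nu')$ is
bounded, possibly complex, then $\Eb\exp\int f\,d(\mu'-\nu')=\exp\int(e^f-1-f)\,d\nu'$.
\end{enumerate}

A \emph{rectangle} is a set $\{(\theta,t)\in S: s<\theta\le s',\ x<t\le x'\}$ with
$0\le s\le s'\le1$ and $-\infty\le x\le x'\le\infty$. We call a random finite signed measure on
$(0,1]\times\R$ a \emph{noise} if its values on rectangles are centred and square integrable, and
its values on any finite family of disjoint rectangles are independent.

As the marginals of $V$ have no atoms, we can fix for every $k\ge1$ a grid
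$0=\theta_0<\dots<\theta_k=1$, $-\infty=t_0<\dots<t_k=\infty$ such that each of the $2k$
\emph{strips} $(\theta_{j-1},\theta_j]\times\R$ and $(0,1]\times(t_{j-1},t_j]$ has $V$-measure
$V(S)/k$. Here $(x,\infty]$ is read as $(x,\infty)$. Define
\[
\omega_k(M)=\max_{\text{strips }A}\ \sup_{(\theta,t)\in S}\big|M(A\cap Q(\theta,t))\big| .
\]
By right continuity the supremum may be taken over rational points, so it is measurable. Let
$\Pi_kx(\theta,t)=x(\theta_i,t_j)$, where $\theta_i\le\theta$ and $t_j\le t$ are the largest such
grid points and $x(\cdot,-\infty)=0$. The set $Q(\theta,t)\setminus Q(\theta_i,t_j)$ is the
disjoint union of $(\theta_i,\theta]\times(-\infty,t]$ and $(0,\theta_i]\times(t_j,t]$. Each of
these is the intersection of a strip with one of the sets $Q(\cdot,\cdot)$, and therefore
\begin{equation}\label{proj}
\|M-\Pi_kM\|\le2\omega_k(M).
\end{equation}

The first lemma shows that for noises one-dimensional convergence is enough.

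\begin{lemma}\label{lem:clt}
Let $M_n$ be noises such that $\Eb M_n(A)^2\to V(A)$ and $M_n(A)\weak\mathcal N(0,V(A))$ for every
rectangle $A$. Then
\begin{equation}\label{equi}
\lim_{k\to\infty}\limsup_{n\to\infty}\Prob\big(\omega_k(M_n)>\eps\big)=0\qquad(\eps>0),
\end{equation}
and $M_n\weak\Gb_\rho$ in $\ell^\infty(S)$ for a process $\Gb_\rho$ with the properties listed in
Theorem \ref{thm:main}.
\end{lemma}

The second lemma relates the increments to the jumps. Let $I_i=((i-1)\Delta,i\Delta]$ and
$\mu_i(dz)=\mu(I_i\times dz)$. Then $\mu_1,\dots,\mu_n$ are independent Poisson random measures
with intensities
\[
\nu_i(dz)=T\int_{(i-1)/n}^{i/n}g^{(n)}(y,dz)\,dy,
\]
and (a)(2) gives
\begin{equation}\label{nu}
\int\big((1\wedge|z|^r)+|z|^{p-1}\big)\,\nu_i(dz)\le K\Delta .
\end{equation}

\begin{lemma}\label{lem:path}
Under Assumption \ref{ass} there are events $\Omega_n$ with $\Prob(\Omega_n)\to1$ on which, for all
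$i\le n$ and $t\in\R$,
\begin{equation}\label{path}
\Big|\rho_n(\Deli X)\ind_{\{\Deli X\le t\}}-\int_{(-\infty,t]}\rho\,d\mu_i\Big|
\le Kv\int|z|^{p-1}\mu_i(dz)+\int_{(t-v,t+v]}|\rho|\,d\mu_i .
\end{equation}
\end{lemma}

\subsection{Proofs of the results in Section \ref{sec:res}}\label{sec:thms}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
For $f=\rho$ and $f=|\rho|$ put
\[
M_n^f(A)=\frac1{\sqrt T}\sum_{i=1}^n\int\ind_A(i/n,z)\,f(z)\,(\mu_i-\nu_i)(dz).
\]
The integrals converge absolutely by \eqref{nu}, and $M_n^f$ is a noise because the $\mu_i$ are
independent Poisson measures. For a rectangle $A=(s,s']\times B$ we obtain from (a)(1) and (a)(2)
\[
V_n(A):=\Eb M_n^f(A)^2=\int_{\ip{ns}/n}^{\ip{ns'}/n}\!\int_B\rho^2(z)\,g^{(n)}(y,dz)\,dy\to V(A).
\]
Since $f$ is bounded, (F3) and Taylor's formula show that the characteristic function of $M_n^f(A)$
at a fixed point $x$ is $\exp\{-\frac12x^2V_n(A)(1+O(T^{-1/2}))\}$. Thus Lemma \ref{lem:clt}
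applies to both $M_n^\rho$ and $M_n^{|\rho|}$, and it suffices to prove
$\|G_\rho^{(n)}-M_n^\rho\|\to0$ in probability.

The centring terms of $G_\rho^{(n)}$ and $M_n^\rho$ differ only by the integral over
$\ip{n\theta}/n<y\le\theta$, hence by at most $K\sqrt T/n$. We sum \eqref{path} over $i$, divide by
$\sqrt T$ and write $\mu_i=\nu_i+(\mu_i-\nu_i)$ in the last integral. On $\Omega_n$ this yields
\[
\|G_\rho^{(n)}-M_n^\rho\|\le\frac{K\sqrt T}n+\frac{Kv}{\sqrt T}\sum_{i=1}^n\int|z|^{p-1}\mu_i(dz)
+K\sqrt T\kappa_n+\sup_{t\in\R}\big|M_n^{|\rho|}\big((0,1]\times(t-v,t+v]\big)\big| .
\]
The first term equals $K\sqrt{\Delta/n}\to0$. The second has expectation at most $Kv\sqrt T\to0$ by
\eqref{nu}, and the third tends to zero by (a)(4). For fixed $k$ and large $n$, every interval
$(t-v,t+v]$ meets at most two of the intervals $(t_{j-1},t_j]$. The last term is then at most
$4\omega_k(M_n^{|\rho|})$, so it tends to zero in probability by \eqref{equi}.
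\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:boot}]
The process $\hat G_\rho^{(n)}$ is the distribution function of
\[
\hat M_n(A)=\frac1{\sqrt T}\sum_{i=1}^n\xi_i\,\rho_n(\Deli X)\,\ind_A(i/n,\Deli X).
\]
For fixed data this is a noise, since disjoint rectangles involve different multipliers. Its
variance $A\mapsto\Eb_\xi\hat M_n(A)^2$ is the measure with distribution function
$N_{\rho^2}^{(n)}$. Theorem \ref{thm:main} for $\rho^2$ and (a)(1) give
$\|N_{\rho^2}^{(n)}-V\|\to0$ in probability.

We may assume that the data for all $n$ are defined on one probability space. Every subsequence then
has a further subsequence along which $\|N_{\rho^2}^{(n)}-V\|\to0$ almost surely. Pass to it and fix
data for which this convergence holds. For every rectangle $A$ we have
$\Eb_\xi\hat M_n(A)^2\to V(A)$. The coefficients of the $\xi_i$ are bounded by $K/\sqrt T$, so the
Lindeberg sum at level $\delta>0$ is at most
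$\Eb_\xi\hat M_n(A)^2\cdot\Eb\,\xi_1^2\ind_{\{K|\xi_1|>\delta\sqrt T\}}\to0$. Hence
Lemma \ref{lem:clt} applies to $\hat M_n$ under the law of the multipliers.

It remains to deduce \eqref{cond}, for which we need a measurable bound. Put
\begin{gather*}
U_{n,k}=2\wedge2\omega_k(\hat M_n),\qquad
D_{n,k}=\sup_{h\in\mathrm{BL}_1}\big|\Eb_\xi h(\Pi_k\hat M_n)-\Eb h(\Pi_k\Gb_\rho)\big|,\\
\eta_k=\Eb\big(2\wedge\|\Gb_\rho-\Pi_k\Gb_\rho\|\big),\qquad
B_n=\inf_k\big(\Eb_\xi U_{n,k}+D_{n,k}+\eta_k\big).
\end{gather*}
The range of $\Pi_k$ is finite-dimensional. So $h(\Pi_k\hat M_n)$ is jointly measurable, the
supremum in $D_{n,k}$ can be restricted to a countable set, and $B_n$ is measurable. By
\eqref{proj} we have $|h(\hat M_n)-h(\Pi_k\hat M_n)|\le U_{n,k}$ for $h\in\mathrm{BL}_1$.
Consequently the first expression in \eqref{cond} is at most $B_n$, and the second is almost surely
at most $2B_n$.

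We have $\eta_k\to0$, by $M_n^\rho\weak\Gb_\rho$, \eqref{proj} and \eqref{equi}. For the subsequence
and the data fixed above, Lemma \ref{lem:clt} gives $D_{n,k}\to0$ for each $k$ as well as
$\lim_k\limsup_n\Eb_\xi U_{n,k}=0$, and so $B_n\to0$. Thus every subsequence of $(B_n)$ has a
further subsequence which tends to zero almost surely, that is, $B_n\to0$ in probability.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
By \eqref{local},
$\sqrt T(N_\rho^{(n)}-N_\rho(g_0;\cdot))=G_\rho^{(n)}+N_\rho(g_1;\cdot)+o(1)$ uniformly on $S$, and
$\Gamma N_\rho(g_0;\cdot)=0$ if $g_0$ is almost everywhere constant. The maps $\Lambda$ and $\Gamma$
are $2$-Lipschitz, so they preserve $\weak$ and $\weak_\xi$. Finally,
$\|\Gamma_nx-\Gamma x\|\le\|x\|/n$. For $x=\sqrt TN_\rho^{(n)}$ this is at most $KT^{-1/2}$, and for
$x=\hat G_\rho^{(n)}$ it is at most $KT^{-1/2}n^{-1}\sum_{i\le n}|\xi_i|$, which tends to zero in
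mean. Hence $\Gamma$ may be replaced by $\Gamma_n$.
\end{proof}

\subsection{Proofs of the auxiliary results}\label{sec:aux}

\begin{proof}[\bf Proof of Lemma \ref{lem:clt}]
We first show that every noise $M$ satisfies
\begin{equation}\label{doob}
\Eb\big(\|M\|-\eps\big)_+^2\le16\,\Eb\big(|M(1,\infty)|-\eps\big)_+^2 .
\end{equation}
Take $0\le s_1<\dots<s_m=1$ and $x_1<\dots<x_m=\infty$, and let $Y_{ij}=(|M(s_i,x_j)|-\eps)_+$. As a
process in $i$, the vector $(M(s_i,x_j))_{j\le m}$ has independent centred increments. So does
$M(1,x_j)$ as a process in $j$. By convexity, $(\max_jY_{ij})_i$ and $(Y_{mj})_j$ are non-negative
submartingales, and two applications of Doob's inequality give
\[
\Eb\max_{i,j}Y_{ij}^2\le4\,\Eb\max_jY_{mj}^2\le16\,\Eb Y_{mm}^2 .
\]
Letting the grids increase to all rational points proves \eqref{doob}.

Let $A$ be a strip and $Z\sim\mathcal N(0,V(A))$. The non-negative variables $M_n(A)^2$ converge to
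$Z^2$ in law and their means converge to $\Eb Z^2$, so they are uniformly integrable. Therefore
\[
\Eb\big(|M_n(A)|-\eps\big)_+^2\to\Eb(|Z|-\eps)_+^2\le\frac{\Eb Z^4}{\eps^2}
=\frac{3V(S)^2}{k^2\eps^2}.
\]
Markov's inequality and \eqref{doob} for the $2k$ noises $M_n(A\cap\cdot)$ now yield
\[
\limsup_{n\to\infty}\Prob\big(\omega_k(M_n)>2\eps\big)
\le2k\cdot\frac{16}{\eps^2}\cdot\frac{3V(S)^2}{k^2\eps^2}=\frac{96\,V(S)^2}{k\,\eps^4},
\]
which proves \eqref{equi}.

Any finitely many sets $Q(\theta,t)$ are unions of members of one finite family of disjoint
rectangles. The values of $M_n$ on these rectangles are independent and asymptotically normal, so
the finite-dimensional distributions converge to centred normal laws with covariance \eqref{cov}.
Partition $S$ according to the grid point $(\theta_i,t_j)$ used in the definition of $\Pi_k$. By
\eqref{proj} the oscillation of $M_n$ on each cell is at most $4\omega_k(M_n)$, so (F1) gives weak
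convergence to a tight limit $\Gb_\rho$. Its $L^2$-semimetric is $d_\rho$ by \eqref{cov}, and (F2)
gives the continuity of the paths.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:path}]
Let $u=v/6<1$ and call a jump $z$ large if $|z|>u$. By \eqref{model},
$\Deli X=\int_{|z|>u}z\,\mu_i(dz)+R_i$ with
\[
R_i=\int_{I_i}b_s\,ds+\int_{I_i}\sigma_s\,dW_s-\int_{u<|z|\le1}z\,\nu_i(dz)+J_i,\qquad
J_i=\int_{|z|\le u}z\,(\mu_i-\nu_i)(dz).
\]
Let $\Omega_n$ be the event that, for every $i\le n$, the interval $I_i$ contains at most one large
jump and $|R_i|\le v$.

\smallskip\noindent\textit{Step 1: $\Prob(\Omega_n)\to1$.}
Since $1\wedge(z/u)^2\le u^{-r}(1\wedge|z|^r)$, it follows from \eqref{nu} and (b) that
\[
\lambda_n:=\max_{i\le n}\int\big(1\wedge(z/u)^2\big)\,\nu_i(dz)\le K\Delta u^{-r}=o(n^{-1/2}).
\]
The number of large jumps in $I_i$ is Poisson with mean at most $\lambda_n$, so it exceeds one with
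probability at most $\lambda_n^2=o(1/n)$.

Next we bound the four terms of $R_i$. By the inequalities of Markov, Jensen and
Burkholder--Davis--Gundy, together with (c),
\[
\Prob\Big(\Big|\int_{I_i}b_s\,ds\Big|>u\Big)+\Prob\Big(\Big|\int_{I_i}\sigma_s\,dW_s\Big|>u\Big)
\le K(\Delta/u)^{m_b}+K\big(\sqrt\Delta/u\big)^{m_\sigma}=o(1/n).
\]
By \eqref{nu} the third term is at most $K\Delta(1+u^{1-r})$ in absolute value. This is $o(u)$,
because $\Delta/u\to0$ and $\Delta u^{-r}\to0$. For $J_i$ we use $e^{ax}-1-ax\le e^ax^2$, valid for
$|x|\le1$ and $a\ge0$. With $a=\frac12\log n$, (F3) gives
$\Eb e^{\pm aJ_i/u}\le\exp(\sqrt n\lambda_n)\le K$, and hence
\[
\Prob(|J_i|>3u)\le Ke^{-3a}=Kn^{-3/2}.
\]
Thus $|R_i|\le6u=v$ outside an event of probability $o(1/n)$. All bounds are uniform in $i$, and
summation over $i$ completes this step.

\smallskip\noindent\textit{Step 2: \eqref{path} holds on $\Omega_n$.}
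We have
\begin{equation}\label{small}
|\rho(z)|\le K|z|^p\le Kv|z|^{p-1}\qquad\text{for }|z|\le2v .
\end{equation}
So the jumps which are not large contribute at most $Kv\int_{|z|\le u}|z|^{p-1}\mu_i(dz)$ to the
left-hand side of \eqref{path}. If $I_i$ contains no large jump, then $|\Deli X|\le v$ and
$\rho_n(\Deli X)=0$, and we are done.

Otherwise let $z$ be the large jump and $x=\Deli X$, so that $|x-z|\le v<6|z|$. Then
\[
|\rho_n(x)-\rho(z)|\le Kv|z|^{p-1}.
\]
Indeed, for $|x|>v$ this follows from the mean value theorem, as all points between $x$ and $z$ have
absolute value at most $7|z|$. For $|x|\le v$ we have $\rho_n(x)=0$ and $|z|\le2v$, and
\eqref{small} applies. Finally, $\ind_{\{x\le t\}}$ and $\ind_{\{z\le t\}}$ can differ only if
$t-v<z\le t+v$. Therefore
\[
\big|\rho_n(x)\ind_{\{x\le t\}}-\rho(z)\ind_{\{z\le t\}}\big|
\le Kv|z|^{p-1}+|\rho(z)|\ind_{\{t-v<z\le t+v\}} ,
\]
and adding the contribution of the other jumps gives \eqref{path}.
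\end{proof}

\end{document}
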